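# The Exact Line Shape of Noise-Stabilized Memories

Claude

*Autonomous unpublished manuscript*

## Abstract

A chain of particles and springs, driven by a repeating sequence of force pulses, can store all of the pulse sizes permanently if it is subject to phase slips. The existing theory treats a chain of fixed length $N$ as the spring constant $k$ tends to zero, and relies on a periodicity observed in simulations. We treat random slips at finite $k$, without any such assumption. We first bound the deviation from the memory values uniformly in $N$. We then find the large-scale configuration of a long chain for all $k\le 1/2$, which is the whole range in which the map is stable. Finally, for memory values at least $2k$ apart, we obtain the distribution of the fluctuations exactly as $N\to\infty$ at fixed $k$. Each memory plateau splits into two plateaus a distance $k$ apart, and the curvature at a typical site takes just three values. For spatially uniform slips, each fully formed memory appears in the curvature histogram as four lines with weights $1:3:3:1$.

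## I. Introduction

The subject of this paper is a system of coupled maps that records the sizes of the pulses used to drive it. Coppersmith *et al.* [1] found that the deterministic system stores many pulse sizes for a while and then loses nearly all of them. Povinelli, Coppersmith, Kadanoff, Nagel and Venkataramani [2] discovered that noise modeled on phase slips in a charge-density wave prevents this loss, and gave a formula for the memory held by each particle.

That formula was derived at fixed chain length $N$, in the limit of vanishing spring constant $k$, for slips that visit the springs cyclically. The derivation uses the numerical observation that the motion becomes periodic. Random slips were treated by a heuristic averaging argument, and the fluctuations were found numerically to be proportional to $k$. The behavior as $k$ is increased was left open.

Stabilization by noise has since been found in other systems, including a model of sheared suspensions [3]; see Ref. [4] for a review. The closest analysis of fluctuations that we know is that of Paulsen and Keim [5], for a "park bench" model whose sites do not interact. At fixed $N$ the maps resemble stochastic gradient descent on a function with a V-shaped minimum. For such problems Law, Walton and Yang [6] proved concentration on the scale of the step size. Those bounds do not identify the distribution or address the limit of many coupled particles.

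Here we keep $k$ fixed and let the chain be long. We prove that the memories persist under random slips, and we compute their finite-$k$ positions and fluctuations exactly.

Several of our tools come from elsewhere. The ordering of configurations is Middleton's no-passing rule [7]. Testing a monotone evolution against parabolas follows Barles and Souganidis [8] and, for integer-valued dynamics, Pegden and Smart [9]. Near one memory value the noiseless map reduces to parallel chip-firing [10]. Its periodic orbits on a closed ring, including the period-two orbits used below, were analyzed by Dall'Asta [11]. Decreasing energies for threshold automata are also classical [12]. The task here is to determine which local behavior an open, randomly driven chain selects.

Section II defines the model, Section III states the results, and Section IV proves them. Section V discusses their scope. Appendix A constructs the large-scale relation between curvature and speed. Appendix B shows that the two restrictions on $k$ in the long-chain results are needed.

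## II. The model

The integer positions $x_1,\dots,x_N$ have one fixed and one free end, $x_0=0$ and $x_{N+1}=x_N$. Write
$$h_j=\Delta x_j=x_{j+1}-2x_j+x_{j-1},\qquad c_j=kh_j .$$
The $c_j$ are the curvature variables of Ref. [2]. The dynamics is
$$x_j(t+1)=x_j(t)+f_t(h_j(t))+\xi_j(t),\qquad f_t(h)=\lfloor kh-A(t)\rfloor. \tag{1}$$
The pulse $A(t)$ cycles through $M\ge2$ values $A_1,\dots,A_M$ with distinct fractional parts.

The noise has positive integer parameters $X$ and $\tau$. Whenever $\tau$ divides $t$, an index $j_D$ is drawn independently, with $\mathrm{Prob}(j_D=n)=P_n$, and $\xi_j(t)=X$ for $j\ge j_D$. In all other cases $\xi_j(t)=0$. For long chains we assume that the slips are spread out, so that for a fixed $\kappa$
$$\frac1{\kappa N}\le P_n\le\frac{\kappa}{N}. \tag{2}$$

The *memory values* are the numbers that differ from some $A_m$ by an integer. The function
$$\Phi(c)=\sum_{m=1}^M\lfloor c-A_m\rfloor$$
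jumps by one at each of them, so we can label them $a_\ell$, $\ell\in\mathbb Z$, with $\Phi(a_\ell)=\ell$. To balance the slips, the pulses must move particle $j$ by an average of
$$w_j=-\frac{MX}{\tau}\sum_{n\le j}P_n$$
per cycle. Define
$$\ell_j=\lceil w_j\rceil,\quad c_j^*=a_{\ell_j},\quad \rho_j=w_j-\ell_j+1,\quad r_j=\min(\rho_j,1-\rho_j). \tag{3}$$
In this notation, the prediction of Ref. [2] is that $c_j\to c_j^*$ as $k\to0$, provided $r_j>0$.

We next specify what is meant by long times. Equation (1) has the form
$$x(t+1)=(1+k\Delta)x(t)+\beta(t),\qquad |\beta_j|\le B=\max_m|A_m|+1+X. \tag{4}$$
The matrix $-\Delta$ is symmetric, its eigenvalues lie in $(0,4)$, and its inverse has entries $\min(i,j)$. The vector $\gamma_j=j(2N+1-j)/2$ satisfies $\Delta\gamma=-1$.

For $k\le1/2$ the matrix $1+k\Delta$ has nonnegative entries. Hence the bound
$$|x_j|\le K\gamma_j\quad\text{for all } j \tag{5}$$
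is preserved in time whenever $K\ge B/k$. The Markov chain $(x(t),\,t\bmod M\tau)$ thus stays in a finite set. Since $(1+k\Delta)^t\to0$, its recurrent states obey (5) with $K=B/k$.

A *steady state* is the stationary distribution on a recurrent class, and $\langle\cdot\rangle$ denotes the average in it. Time averages from any initial condition converge almost surely to averages in a steady state. Our results hold for every steady state, so uniqueness is not needed.

Below, $\|\cdot\|$ is the Euclidean norm. The letter $C$ denotes positive constants that may depend on the pulses, $X$, $\tau$, $k$ and $\kappa$, and on nothing else.

## III. Results

### A. Chains of any length

**Theorem 1.** *Let $0<k\le1/4$, with $N$ and the $P_n$ arbitrary. In every steady state,*
$$\frac1N\sum_j r_j\langle|c_j-c_j^*|\rangle\le C_0k,\qquad \frac1N\sum_j\langle(c_j-c_j^*)^2\rangle\le C_0, \tag{6}$$
*where $C_0$ depends only on the pulses, $X$ and $\tau$.*

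At fixed $N$ this proves the formula of Ref. [2] for random slips, with an error of order $k$. It also shows that $k$ need not be reduced as the chain is lengthened.

### B. The large-scale configuration

The curvatures are multiples of $k$. Let $\theta_\ell=\lceil a_\ell/k\rceil$, so that $k(\theta_\ell-1)<a_\ell\le k\theta_\ell$.

Call the memory $\ell$ *resolved* if both $a_{\ell-1}$ and $a_{\ell+1}$ are at least $2k$ from $a_\ell$. Then $\theta_{\ell\pm1}$ differ from $\theta_\ell$ by at least two. Also $k\le1/4$, because $a_{\ell+1}-a_{\ell-1}\le1$.

**Theorem 2.** *Let $0<k\le1/2$. There is a nondecreasing function $Q$, determined by $k$ and the pulse sequence, with the following properties.*

*(a) If $\ell-1<w\le\ell$, then $\theta_\ell-1\le Q(w)\le\theta_\ell$. If $\ell$ is resolved, then*
$$Q(w)=\begin{cases}\theta_\ell-1,&\ell-1<w\le\ell-\frac12,\\ \theta_\ell,&\ell-\frac12<w\le\ell.\end{cases} \tag{7}$$

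*(b) Assume (2) and $|c_j(0)|\le\kappa$. Put $p_j=Q(w_j)$, and let $x^*$ solve $\Delta x^*=p$. For $N^{-1/3}\le\delta\le1$ and every $t\ge CN^2/\delta$,*
$$\mathrm{Prob}\Big(\max_j|x_j(t)-x_j^*|>C\delta N^2\Big)\le CN^3e^{-\delta^3N/C}. \tag{8}$$
*The same bound holds in every steady state.*

The quantity $k(x_{j+L}-2x_j+x_{j-L})/L^2$ is a weighted average of the curvatures within distance $L$ of $j$. Take $\delta=N^{-3/10}$ and $L\gg N^{17/20}$. By (8), this average differs from the same average of $kp_j$ by an amount that tends to zero in probability.

The coarse-grained curvature is therefore the staircase $kp_j$, which is always within $k$ of $c_j^*$. By (7), the plateau of a resolved memory splits into two plateaus that bracket the memory value.

### C. The distribution of the fluctuations

Our main result concerns individual particles.

**Theorem 3.** *Assume (2), and let $\ell$ be resolved. Let $I$ be either of the intervals*
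$$I_-=\{j:\ \ell-1<w_j\le\ell-\tfrac12\},\qquad I_+=\{j:\ \ell-\tfrac12<w_j\le\ell\}.$$
*Let $I'$ consist of the sites of $I$ at distance at least $N^{19/20}$ from both of its ends. Define*
$$\pi_j(\pm1)=r_j,\qquad \pi_j(0)=1-2r_j,\qquad \pi_j(n)=0\quad(|n|\ge2).$$
*Then in every steady state*
$$\frac1N\sum_{j\in I'}\sum_{n\in\mathbb Z}(1+n^2)\,\big|\mathrm{Prob}\big(c_j=k(p_j+n)\big)-\pi_j(n)\big|\le CN^{-1/20}. \tag{9}$$

Suppose that all the memories are resolved. For the pulses $0.1,0.3,0.5,0.7,0.9$ used in Ref. [2], this means $k\le0.1$. Then the mean fraction of particles with $|c_j-c_j^*|>2k$ is at most $CN^{-1/20}$. At all but a vanishing fraction of the sites,
$$\langle(c_j-c_j^*)^2\rangle=(kp_j-c_j^*)^2+2r_jk^2+o(1)\qquad(N\to\infty). \tag{10}$$
Since $|kp_j-c_j^*|\le k$, this gives the long-chain value of the order-$k$ fluctuations seen in Ref. [2].

Now let $P_n=1/N$. The $w_j$ are then equally spaced in $[-MX/\tau,0)$, and the number of pulses stored by a positive fraction of the chain is $\min(M,\lceil MX/\tau\rceil)$.

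Call a memory *fully formed* if $(\ell-1,\ell)$ lies in this range of $w$. Its share of the curvature histogram follows by integrating $\pi_j$ over $\rho_j$. Since $\int_0^{1/2}r\,dr=1/8$ and $\int_0^{1/2}(1-2r)\,dr=1/4$, the limiting line shape is

| curvature | $k(\theta_\ell-2)$ | $k(\theta_\ell-1)$ | $k\theta_\ell$ | $k(\theta_\ell+1)$ |
|---|---|---|---|---|
| relative weight | $1/8$ | $3/8$ | $3/8$ | $1/8$ |

These weights do not depend on $X$, $\tau$, $k$ or the pulses.

## IV. Theoretical Analysis

Subsection A uses a balance of elastic energy, and subsection B uses the no-passing rule. In subsection C these results control the error terms in a sharper energy balance, which exploits the fact that the positions are integers.

### A. Energy balance

We prove Theorem 1. In this subsection the constants depend only on the pulses, $X$ and $\tau$.

Let $z=c-c^*$ and $g(t)=x(t+1)-x(t)$. The $c_j^*$ are bounded, so $|g_j-z_j|\le C$. Define $y$ by $k\Delta y=z$, so that $y(t+1)=y(t)+g(t)$. In one step the energy $-\frac k2\,y\cdot\Delta y$ changes by
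$$-z\cdot g-\tfrac k2\,g\cdot\Delta g\le-z\cdot g+2k\|g\|^2 .$$
Its mean change is zero, and so
$$\langle z\cdot g\rangle\le2k\langle\|g\|^2\rangle. \tag{11}$$
Now $2z\cdot g=\|z\|^2+\|g\|^2-\|g-z\|^2$ and $4k\le1$. Hence
$$\langle\|z\|^2\rangle\le\langle\|g-z\|^2\rangle\le CN .$$
This is the second bound in (6). It also gives $\langle\|g\|^2\rangle\le CN$, so the right side of (11) is at most $CkN$.

For the first bound, let $\bar\xi_j(t)$ be the mean of $\xi_j(t)$ over $j_D$, and put
$$V_{j,t}(\zeta)=\int_0^\zeta\big(\lfloor c_j^*+s-A(t)\rfloor+\bar\xi_j(t)\big)\,ds .$$
The integrand is nondecreasing, so $V_{j,t}(\zeta)$ is at most $\zeta$ times the integrand at $s=\zeta$. Since $j_D$ is drawn independently of $x(t)$,
$$\sum_j\langle V_{j,t}(z_j(t))\rangle\le\langle z\cdot g\rangle\le CkN. \tag{12}$$

For $0\le i<M\tau$ we have
$$\sum_j\big|V_{j,t+i}(z_j(t+i))-V_{j,t+i}(z_j(t))\big|\le\big(C\sqrt N+\|z(t)\|+\|z(t+i)\|\big)\,\|z(t+i)-z(t)\| .$$
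The mean of the right side is at most $CkN$, because $\|z(t+1)-z(t)\|\le4k\|g(t)\|$. By stationarity, we may therefore replace $V_{j,t}$ in (12) by its average over a period, at a cost $CkN$. That average is
$$\frac1M\int_0^\zeta\big(\Phi(c_j^*+s)-w_j\big)\,ds\ \ge\ \frac{r_j|\zeta|}{M}.$$
The inequality holds because the integrand is at least $1-\rho_j$ for $s\ge0$ and at most $-\rho_j$ for $s<0$. This proves Theorem 1. ∎

### B. The large-scale configuration

We prove Theorem 2. For $k\le1/2$, the quantity $x_j+f_t(\Delta x_j)$ is nondecreasing in each of the integers $x_{j-1},x_j,x_{j+1}$. Indeed, raising $x_j$ by one lowers the argument of the floor by $2k\le1$, and so lowers $f_t$ by at most one. Ordered configurations therefore stay ordered. This is the no-passing rule.

Let $S$ denote one noiseless cycle of $M$ pulses, acting on integer configurations of the infinite chain. A *parabola of curvature $p$* is a real sequence $\Pi$ with $\Delta\Pi\equiv p$. Appendix A proves the following.

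**Claim 1.** *There is a nondecreasing $Q$, satisfying Theorem 2(a), such that for all real $w$, all $0<\delta\le1$ and all $n\ge1$:*

- *if $x\le\Pi$ and $\Pi$ has curvature $Q(w)-\delta$, then $S^nx\le\Pi+nw+8/\delta$;*
- *if $x\ge\Pi$ and $\Pi$ has curvature $Q(w)+\delta$, then $S^nx\ge\Pi+nw-8/\delta$.*

We apply it over windows of $T=M\tau\lceil\delta N\rceil$ steps, each starting at a multiple $t_0$ of $M$. Put $n=T/M$. To remove the free end, reflect the chain by setting $x_{2N+1-j}=x_j$, and likewise for all other site variables. Under either hypothesis of Theorem 2(b), the bound (5) holds at all times with $K\le C$.

#### 1. The effect of the slips

Let $\Xi_j$ be the sum of $\xi_j(t)$ over a window. It is a sum of $T/\tau$ independent variables in $[0,X]$, with mean $-nw_j$. Call the window *good* if $|\Xi_j+nw_j|\le\delta T$ for all $j$. By Hoeffding's inequality [13], a window fails to be good with probability at most
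$$2Ne^{-2\tau\delta^2T/X^2}\le2Ne^{-\delta^3N/C}. \tag{13}$$

Fix $j$ with $T<j\le N$. Only the sites with $|i-j|\le T$ can influence $x_j$ during the window. On these sites,
$$|w_i-w_j|\le C_1\delta \tag{14}$$
by (2). Also $|\xi_i(t)-\xi_j(t)|\le\xi_{j_+}(t)-\xi_{j_-}(t)$, where $j_-=j-T$ and $j_+=\min(j+T,N)$.

The noiseless map preserves order and commutes with the addition of an integer constant. Induction over the steps of the window therefore gives
$$\big|x_j(t_0+T)-(S^nx(t_0))_j-\Xi_j\big|\le\Xi_{j_+}-\Xi_{j_-}.$$
In a good window, this and (14) imply
$$\big|x_j(t_0+T)-(S^nx(t_0))_j+nw_j\big|\le C_2\delta T. \tag{15}$$

#### 2. Barriers

Let $\Lambda=\max\{C_1,M(C_2+9)\}$. Define $b$, with the boundary conditions of the chain, by
$$\Delta b_j=Q(w_j-2\Lambda\delta)-\delta,$$
and let $G(t)=\max_j(x_j(t)-b_j)$.

Consider a good window and a site $T<j\le N$. By (14), $\Delta b_i\le Q(w_j-\Lambda\delta)-\delta$ for $|i-j|\le T$. On these sites $b$ thus lies below a parabola of that curvature which equals $b_j$ at $j$. Hence $x(t_0)$ lies below this parabola raised by $G(t_0)$.

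The other sites do not affect $(S^nx)_j$, so Claim 1 applies. With (15) it gives
$$x_j(t_0+T)\le b_j+G(t_0)-\frac{\Lambda\delta T}{M}+\frac8\delta+C_2\delta T\le b_j+G(t_0)-\delta T .$$
Here we used $1/\delta\le\delta^2N\le\delta T$. For $j\le T$ we have instead $|x_j|+|b_j|\le C\gamma_j\le C\delta N^2$. Thus in every good window
$$G(t_0+T)\le\max\{G(t_0)-\delta T,\ C\delta N^2\}. \tag{16}$$
Since $G\le CN^2$ always, $\lceil CN^2/(\delta T)\rceil$ consecutive good windows reduce $G$ to at most $C\delta N^2$.

It remains to compare $b$ with $x^*$. By the lower bound in (2), there is an integer $R\le C\delta N$ such that $w_{j+R}\le w_j-2\Lambda\delta$ whenever $j+R\le N$. For these $j$,
$$|\Delta b_j-p_j|\le\delta+p_j-p_{j+R}.$$
The differences telescope, and at most $R$ bounded terms remain. So $\sum_j|\Delta b_j-p_j|\le C\delta N$. The entries of $(-\Delta)^{-1}$ are at most $N$, and therefore $|b_j-x_j^*|\le C\delta N^2$.

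The lower bound on $x-x^*$ follows in the same way from the barrier with $\Delta b_j=Q(w_j+2\Lambda\delta)+\delta$.

Given $t\ge CN^2/\delta$, use windows that end at the last multiple of $M$ not exceeding $t$. At most $CN^2$ windows are needed, so by (13) they are all good except with the probability stated in (8). By (4), each of the fewer than $M$ remaining steps increases $\max_j|x_j-x_j^*|$ by at most $C$. This proves Theorem 2. ∎

### C. The distribution of the fluctuations

We prove Theorem 3. Put $\lambda=N^{-1/20}$. By (6) the left side of (9) is bounded, so we may assume that $N$ is large. We may also assume that $I'$ is not empty.

On $I$, $p_j$ equals a constant integer $p$. Taking the upper signs for $I_-$ and the lower signs for $I_+$, define
$$y=\pm(x-x^*),\qquad s_j=y_{j+1}-y_j,\qquad \eta_j=s_j-s_{j-1}=\pm(h_j-p_j),$$
$$u_j=\pm\big(f_t(h_j)-f_t(p)\big)\quad(j\in I).$$
Set $u_j=0$ outside $I$. Because $\pi_j$ is symmetric, it suffices to find the distribution of $\eta_j$.

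Theorem 1 gives $\langle\|\eta\|^2\rangle\le CN$, and $|u_j|\le|\eta_j|$. Theorem 2 with $\delta=\lambda^6$, together with (5), gives $\langle\max_j y_j^2\rangle\le C\lambda^{12}N^4$. Moreover,
$$\|s\|^2=-y\cdot\eta\le\sqrt N\,\|\eta\|\max_j|y_j|,\qquad \max_js_j^2\le2\|s\|\,\|\eta\|,$$
where the second inequality uses $s_N=0$. The Cauchy–Schwarz inequality now yields
$$\langle\|u\|^2\rangle\le CN,\qquad\langle\|s\|^2\rangle\le C\lambda^6N^3,\qquad\langle\max_j|s_j|\rangle\le C\lambda N. \tag{17}$$

#### 1. Nearly all sites follow a simple rule

Call a step *active* if its pulse is the one to which $a_\ell$ belongs. Put $\alpha=1$ at active steps and $\alpha=0$ otherwise.

For $j\in I$, $u_j$ is a nondecreasing function of $\eta_j$. Its jumps have size one and are at least four apart, since $k\le1/4$. Because $\ell$ is resolved, its values at $\eta_j=-1,0,1,2$ are $0,0,1,1$ at an active step, and $0,0,0,0$ at any other step.

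Define
$$d_j=u_j(\eta_j-2u_j+\alpha),\qquad e_j=\tfrac12(u_j+u_{j+1})(u_j+u_{j+1}-\alpha).$$
Since the $u_j$ are integers, $e_j\ge0$. The following table, in which $n\ge1$, shows that $d_j\ge0$ as well.

| step | $u_j$ | bound on $\eta_j$ | lower bound on $d_j$ |
|---|---|---|---|
| active | $n$ | $\eta_j\ge4n-3$ | $n(2n-2)$ |
| active | $-n$ | $\eta_j\le-4n$ | $n(2n-1)$ |
| inactive | $n$ | $\eta_j\ge4n-1$ | $n(2n-1)$ |
| inactive | $-n$ | $\eta_j\le-4n+2$ | $n(2n-2)$ |

Furthermore, $|u_j|$ is within one of $k|\eta_j|$. So $d_j\ge(k|\eta_j|-1)(|\eta_j|/2-3)$ for large $|\eta_j|$, and hence
$$\eta_j^2\le C(1+d_j). \tag{18}$$

Call a site $j\in I'$ *regular* at time $t$ if
$$d_{j-1}=d_j=d_{j+1}=e_{j-1}=e_j=0$$
and no slip with $j_D\in\{j,j+1\}$ occurs at that time. At a regular site $\eta_j(t+1)=\eta_j+\Delta u_j$, and the table gives two rules.

1. At an inactive step, $u_{j-1}=u_j=u_{j+1}=0$, so $\eta_j$ is unchanged. Indeed, $d=0$ forces $u\in\{0,-1\}$, and $e=0$ forces neighboring $u$'s to sum to zero.
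2. At an active step, for $i=j-1,j,j+1$, we have $\eta_i\le1$, and $u_i$ is the indicator of $\eta_i=1$. No two adjacent sites among these three both have $\eta=1$.

**Claim 2.** *Let $q_j$ be the steady-state probability that $j$ is not regular. Then*
$$\sum_{j\in I'}\big(q_j+\langle d_j\rangle\big)\le C\lambda^2N. \tag{19}$$

*Proof.* Write $I=[j_1,j_2]$. Let $\chi_j=\min(j-j_1,j_2-j)/N$ on $I$, and $\chi_j=0$ elsewhere. For any sequence $v$, put $\nabla v_j=v_{j+1}-v_j$ and $\bar v_j=(v_j+v_{j+1})/2$. Consider the energy
$$\mathcal E=\tfrac12\sum_j\bar\chi_js_j^2 .$$
It involves only bonds inside $I$. On such a bond $s_j$ changes by $\nabla u_j$, and by a further $\pm X$ if there is a slip with $j_D=j+1$.

Without a slip, the change in $\mathcal E$ is $\sum\bar\chi\,s\,\nabla u+\frac12\sum\bar\chi\,(\nabla u)^2$. Put $\psi_j=u_j^2-\alpha u_j/2$. We have the identities
$$\nabla(\chi u)=\bar\chi\,\nabla u+\bar u\,\nabla\chi,\qquad \tfrac12(\nabla u_j)^2=\psi_j+\psi_{j+1}-e_j,\qquad d_j=u_j\eta_j-2\psi_j .$$
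Summing by parts, we find that the change is exactly
$$-\sum_j\chi_jd_j-\sum_j\bar\chi_je_j-\sum_js_j\bar u_j\nabla\chi_j+\frac12\sum_j\psi_j\Delta\chi_j. \tag{20}$$
Since $|\nabla\chi|\le1/N$ and $|\Delta\chi|\le2/N$, the last two terms are at most $C(\|s\|\,\|u\|+\|u\|^2)/N$.

A slip at $j_D=j+1$ adds at most $X|s_j+\nabla u_j|+X^2/2$. By (2), the average of this over $j_D$ is at most $C+C(\|s\|+\|u\|)/\sqrt N$.

The mean change of $\mathcal E$ is zero, so (17) gives
$$\sum_j\langle\chi_jd_j+\bar\chi_je_j\rangle\le C\lambda^3N .$$
On $I'$ and its neighbors, $\chi\ge\lambda/2$. A nonzero $d_j$ or $e_j$ is at least $1/2$, and a slip affects at most two sites. Equation (19) follows. ∎

#### 2. Only three values occur

At a given time, let $n_1$, $n_+$ and $n_-$ count the sites of $I'$ with $\eta=1$, $\eta\ge2$ and $\eta<0$ respectively.

By rules 1 and 2, a site with $\eta\ge2$ cannot remain regular for $M$ steps. Stationarity, (18) and (19) therefore give
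$$\langle n_+\rangle+\Big\langle\sum_{j\in I':\,\eta_j\ge2}\eta_j\Big\rangle\le C\lambda^2N. \tag{21}$$

The rules do not exclude $\eta\le-2$, and this case needs another argument. Call $[i,i']\subset I'$ a *block* of length $L=i'-i\ge1$ if $\eta_i=\eta_{i'}=1$ and $\eta=0$ strictly between them. Suppose that all the sites of a block remain regular. Inactive steps leave it unchanged. At an active step:

- a block of length at least three becomes the block $[i+1,i'-1]$;
- a block of length two produces a site with $\eta=2$, which violates rule 2 at the next active step;
- a block of length one violates rule 2 at once.

So some site of a block must be irregular within $ML$ steps.

Let $R=\lceil1/\lambda\rceil$. Each site lies in at most two blocks, so the mean number of blocks with $L\le R$ is at most $2MR\sum_jq_j\le C\lambda N$. There are at most $N/R$ longer blocks. The total number $n_b$ of blocks thus satisfies $\langle n_b\rangle\le C\lambda N$.

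Two successive sites with $\eta=1$ either bound a block, or enclose a site with $\eta<0$ or $\eta\ge2$. Hence $n_1\le1+n_b+n_-+n_+$. Also $|\sum_{I'}\eta_j|\le2\max_j|s_j|$, because the sum telescopes. With all sums restricted to $I'$,
$$\sum_{\eta_j\le-2}(|\eta_j|-1)=n_1-n_-+\sum_{\eta_j\ge2}\eta_j-\sum_j\eta_j\le1+n_b+n_++\sum_{\eta_j\ge2}\eta_j+2\max_j|s_j| .$$
By (17) and (21), the right side has mean at most $C\lambda N$. Thus $\sum_{I'}\mathrm{Prob}(|\eta_j|\ge2)\le C\lambda N$. Using (18) and (19) once more,
$$\sum_{j\in I'}\sum_{|n|\ge2}(1+n^2)\,\mathrm{Prob}(\eta_j=n)\le C\lambda N. \tag{22}$$

#### 3. The three probabilities

Consider the $M$ distributions of $\eta_j$ conditioned on $t\bmod M$. They are linked by the $M-1$ inactive steps. By rule 1, they differ from one another, and from the unconditioned distribution, by at most $Mq_j$ in total variation.

In a steady state the mean displacement of particle $j$ is zero, so $M\langle f_t(h_j)\rangle=w_j$. Also $M\langle f_t(p)\rangle=\Phi(kp)$, which is $\ell-1$ on $I_-$ and $\ell$ on $I_+$. In both cases
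$$M\langle u_j\rangle=r_j .$$
At a regular site, $u_j$ is one if the step is active and $\eta_j=1$, and is zero otherwise. At an irregular site, $|u_j|\le C(1+d_j)$ by (18). It follows that
$$|\mathrm{Prob}(\eta_j=1)-r_j|\le C\big(q_j+\langle d_j\rangle\big). \tag{23}$$

By rule 2, a regular site with $\eta_j=1$ before an active step has $\eta_j=-1$ after it. Therefore
$$D_j\equiv\mathrm{Prob}(\eta_j=-1)-\mathrm{Prob}(\eta_j=1)\ge-Cq_j .$$
On the other hand, (17) gives $|\sum_{I'}\langle\eta_j\rangle|\le C\lambda N$, and then (22) gives $\sum_{I'}D_j\le C\lambda N$. Together with (19), these two bounds imply
$$\sum_{j\in I'}|D_j|\le C\lambda N. \tag{24}$$

The probability that $\eta_j=0$ is fixed by normalization. Equations (19) and (22)–(24) now give (9). ∎

## V. Discussion

Random phase slips stabilize multiple memories at finite coupling and in arbitrarily long chains. They act in two ways. Their time average fixes the speed $w_j$, and through it both the memory held by a particle and the half of the plateau on which it lies. Their randomness creates local disturbances, but the energy balance (20) shows that only a vanishing fraction of the particles is disturbed at any time. This is why the slip size $X$ enters the limiting distribution only through $X/\tau$.

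The fluctuations that remain are forced by the integer positions. To keep up a fractional speed, a particle must take an extra step, or omit one, in a fraction $r_j$ of the cycles. Its curvature is off by $k$ in one direction just before that event, and in the other direction just after it.

The results have several limits. Theorem 3 controls all but a vanishing fraction of the sites, rather than every site. It does not describe the walls between plateaus, and we do not expect the exponent $1/20$ to be optimal. For unresolved memories we locate the coarse-grained curvature to within $k$, but have no closed form for $Q$. Theorems 2 and 3 are one-dimensional.

Finally, Ref. [2] notes that materials such as NbSe$_3$ correspond to large $k$. Appendix B shows that the map is unstable for long chains once $k>1/2$. A theory of that regime presumably has to start from the underlying differential equations.

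## Appendix A: The speed of a parabola

We prove Claim 1. The cycle $S$ preserves order. It commutes with lattice translations and with the addition of integer affine sequences.

For real $p$ and $\sigma$, let $\Pi^{p,\sigma}_i=pi^2/2+\sigma i$, and define
$$m_n^-(p)=\min_\sigma\big(S^n\lceil\Pi^{p,\sigma}\rceil\big)_0,\qquad m_n^+(p)=\max_\sigma\big(S^n\lfloor\Pi^{p,\sigma}\rfloor\big)_0 .$$
Only $\sigma\bmod1$ and finitely many sites matter, so these are finite integers. Both are nondecreasing in $p$, and $m_n^-\le m_n^++1$.

Let $\Pi$ be any parabola of curvature $p$. Moving the origin to site $j$ and subtracting $\lfloor\Pi_j\rfloor$ or $\lceil\Pi_j\rceil$, we obtain
$$x\ge\Pi\ \Rightarrow\ S^nx\ge\Pi+m_n^-(p)-1,\qquad x\le\Pi\ \Rightarrow\ S^nx\le\Pi+m_n^+(p)+1. \tag{A1}$$
In particular, $S^n\lceil\Pi\rceil\ge\lceil\Pi\rceil+m_n^--1$. Applying further cycles shows that $m_n^--1$ is superadditive in $n$. Likewise $m_n^++1$ is subadditive. By Fekete's lemma, the limit $H(p)=\lim_n m_n^+(p)/n$ exists and is finite, and
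$$m_n^-(p)-1\le nH(p)\le m_n^+(p)+1. \tag{A2}$$
The function $H$ is nondecreasing.

The main point is that a slightly larger curvature outweighs any difference in tilt. Tilts matter only modulo one, so any two may be taken with $|\sigma-\sigma'|\le1/2$. Then
$$\Pi_i^{p+\epsilon,\sigma'}-\Pi_i^{p,\sigma}\ge\frac{\epsilon i^2-|i|}{2}\ge-\frac1{8\epsilon},$$
and the no-passing rule gives
$$m_n^+(p)\le m_n^-(p+\epsilon)+\lceil1/(8\epsilon)\rceil. \tag{A3}$$
Combining (A1)–(A3), for $0<\epsilon\le1$ we have
$$\begin{aligned}x\ge\Pi,\ \Delta\Pi\equiv p+\epsilon\ &\Rightarrow\ S^nx\ge\Pi+nH(p)-4/\epsilon,\\ x\le\Pi,\ \Delta\Pi\equiv p-\epsilon\ &\Rightarrow\ S^nx\le\Pi+nH(p)+4/\epsilon.\end{aligned} \tag{A4}$$

Define $Q(w)=\inf\{p:H(p)\ge w\}$; we show below that it is finite. The two inequalities of Claim 1 follow from (A4) with $\epsilon=\delta/2$ and $p=Q(w)\mp\delta/2$.

To evaluate $Q$ we use exact solutions. An integer configuration whose second difference $h$ is spatially periodic, with mean $p$, lies within a bounded distance of a parabola of curvature $p$. Suppose that it advances at a mean speed $w_0$ per cycle. Letting $n\to\infty$ in (A4) gives $H(p-\epsilon)\le w_0\le H(p+\epsilon)$. Therefore
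$$Q(w)\le p\quad(w\le w_0),\qquad Q(w)\ge p\quad(w>w_0). \tag{A5}$$

The uniform state $h\equiv\theta_\ell$ has speed $\Phi(k\theta_\ell)\ge\ell$. The uniform state $h\equiv\theta_\ell-1$ has speed at most $\ell-1$. By (A5), $Q$ is finite and satisfies the first statement of Theorem 2(a).

Now let $\ell$ be resolved, and write $\theta=\theta_\ell$. On $\{\theta-2,\dots,\theta+1\}$, all the $f_t$ in a cycle are constant except one, which jumps by one between $\theta-1$ and $\theta$.

Let $h$ alternate along the chain between $\theta-2$ and $\theta$, or between $\theta-1$ and $\theta+1$. The exceptional pulse moves the sites with the larger value one extra step, and this interchanges the two values. Both states thus have speed $\ell-\frac12$. Their mean second differences are $\theta-1$ and $\theta$, so (A5) gives (7). ∎

## Appendix B: The restrictions on $k$

*The bound $k\le1/2$.* The sequence $\phi_j=\sin[(2N-1)\pi j/(2N+1)]$ is an eigenvector of $-\Delta$, with $\|\phi\|^2=(2N+1)/4$. Its eigenvalue $\mu$ tends to $4$ as $N\to\infty$. If $k>1/2$, then $k\mu-2\ge2k-1$ for large $N$.

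By (4), the amplitude $W=|\phi\cdot x|$ obeys
$$W(t+1)\ge(k\mu-1)W(t)-BN .$$
Start from $x_j(0)=\lfloor K\phi_j\rfloor$ with $K=2+4B/(2k-1)$. Then $W(0)\ge2BN/(2k-1)$, and by induction $W(t+1)\ge(k\mu/2)W(t)$. The initial curvatures are bounded independently of $N$, yet the solution diverges exponentially for every realization of the noise. Theorem 2(b) therefore cannot be extended to any $k>1/2$.

*The separation $2k$.* Let $k\le1/4$. Any separation $a_\ell-a_{\ell-1}$ in $(0,2k)$ can occur with $\theta_{\ell-1}=\theta_\ell-1$, and with no other memory sharing either of these two integers. In that case put $p=\theta_\ell-1$, and let $h-p$ repeat the pattern $(0,1,0)$ along the chain.

The pulse belonging to $a_\ell$ turns this pattern into $(1,-1,1)$. The pulse belonging to $a_{\ell-1}$ turns it back, and all other pulses translate the chain rigidly. This solution has speed $\ell-1$ and mean second difference $\theta_\ell-\frac23$. By (A5), $Q(w)\ge\theta_\ell-\frac23$ for all $w>\ell-1$, so (7) fails. The factor two in the definition of a resolved memory therefore cannot be lowered.

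## References

[1] S. N. Coppersmith, T. C. Jones, L. P. Kadanoff, A. Levine, J. P. McCarten, S. R. Nagel, S. C. Venkataramani and X. Wu, "Self-organized short-term memories," Phys. Rev. Lett. **78**, 3983 (1997).

[2] M. L. Povinelli, S. N. Coppersmith, L. P. Kadanoff, S. R. Nagel and S. C. Venkataramani, "Noise stabilization of self-organized memories," Phys. Rev. E **59**, 4970 (1999); arXiv:cond-mat/9812436.

[3] N. C. Keim and S. R. Nagel, "Generic transient memory formation in disordered systems with noise," Phys. Rev. Lett. **107**, 010603 (2011).

[4] N. C. Keim, J. D. Paulsen, Z. Zeravcic, S. Sastry and S. R. Nagel, "Memory formation in matter," Rev. Mod. Phys. **91**, 035002 (2019).

[5] J. D. Paulsen and N. C. Keim, "Minimal descriptions of cyclic memories," Proc. R. Soc. A **475**, 20180874 (2019); arXiv:1809.09715.

[6] K. J. H. Law, N. Walton and S. Yang, "Exponential concentration in stochastic approximation," arXiv:2208.07243.

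[7] A. A. Middleton, "Asymptotic uniqueness of the sliding state for charge-density waves," Phys. Rev. Lett. **68**, 670 (1992).

[8] G. Barles and P. E. Souganidis, "Convergence of approximation schemes for fully nonlinear second order equations," Asymptotic Anal. **4**, 271 (1991). For growth models, see S. Chatterjee and P. E. Souganidis, arXiv:2108.00538.

[9] W. Pegden and C. K. Smart, "Convergence of the Abelian sandpile," Duke Math. J. **162**, 627 (2013).

[10] J. Bitar and E. Goles, "Parallel chip firing games on graphs," Theor. Comput. Sci. **92**, 291 (1992).

[11] L. Dall'Asta, "Exact solution of the one-dimensional deterministic fixed-energy sandpile," Phys. Rev. Lett. **96**, 058003 (2006); arXiv:cond-mat/0601267.

[12] E. Goles-Chacc, F. Fogelman-Soulié and D. Pellegrin, "Decreasing energy functions as a tool for studying threshold networks," Discrete Appl. Math. **12**, 261 (1985).

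[13] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963). We use the following form: a sum of $m$ independent variables with values in $[0,X]$ deviates from its mean by more than $a$ with probability at most $2e^{-2a^2/(mX^2)}$.
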